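# Three games per player: identifying and estimating the strength distribution in the Bradley–Terry model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $N$ players has a hidden strength drawn from an unknown law, and plays one game against each of $n$ opponents. We prove that, as $N\to\infty$, the results determine the law up to scale if and only if $n\ge3$, for every connected schedule. For laws on a compact interval and $3\le n\le N^{1/10}$, the nonparametric maximum likelihood estimator converges in Wasserstein distance at rate $(n\log N)^{-1/2}$. This is minimax optimal when $n\ge\log N$. On a random schedule with only three games per player it attains the minimax rate $(\log N)^{-1+o(1)}$. We also answer, for this model, the question on fast rates posed by Diel, Le Corff and Lerasle.

## 1. Introduction

A *schedule* is a simple graph $G$ on $N$ players. The strengths $X_v$ are i.i.d. with law $\mu$ on $(0,\infty)$. Given the strengths, the games on the edges are independent, and $u$ beats $v$ with probability $X_u/(X_u+X_v)$. We observe only the results, whose law is denoted by $P^G_\mu$.

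Multiplying all strengths by a constant does not change $P_\mu^G$. We therefore use the loss
$$W(\mu,\nu)=\inf_{s\in\mathbb R}W_1\big(\text{law of }\log X,\ \text{law of }s+\log X'\big),\qquad X\sim\mu,\ X'\sim\nu,$$
where $W_1$ is the Wasserstein distance.

Fix $I=[a,b]$ with $0<a<b$. Let $\mathcal P$ be the set of all laws on $I$, and $\mathcal P_M$ the subset with a density bounded by $M$. Up to rescaling, support in a fixed $I$ is assumption H1 of [1]. Let $\hat\mu$ be any maximizer of the likelihood over $\mathcal P$; one exists by weak compactness. Constants $c,C>0$ depend only on $I$ unless a subscript says otherwise.

### Previous results

Diel, Le Corff and Lerasle [1] introduced this problem for the first $n$ rounds of a round-robin tournament, which form a connected $n$-regular graph when $n\ge2$. They bounded the excess risk $R_\mu(\hat\mu)$, a Kullback–Leibler rate, by $C_nN^{-1/2}$ times an entropy integral of the model. That integral is infinite for $\mathcal P$. Le Corff, Lerasle and Vernet [2] obtained posterior contraction in the same risk, at rate $N^{-\beta/(2\beta+1)}$ up to logarithms for $\beta$-Hölder densities.

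Both papers leave fast rates open. More fundamentally, [1] leaves open which laws the data can distinguish for fixed $n$, and for that reason bounds no distance between $\hat\mu$ and $\mu$.

Jadbabaie, Makur and Shah [3] estimate a smooth strength density by first estimating every individual strength. They need at least order $\log N$ opponents per player. The theory for individual strengths, surveyed in [4], likewise needs a growing number of games per player.

The closest complete theory concerns $N$ independent coins with random biases, each tossed $n$ times. There the minimax $W_1$ rate is $\max\{1/n,(n\log N)^{-1/2}\}$ for $n$ up to a power of $N$, by Tian, Kong and Valiant [5] and Vinayak, Kong, Valiant and Kakade [6]. In particular, consistency is impossible for fixed $n$. We show that this $1/n$ barrier disappears for paired comparisons.

### New results

**Theorem 1 (exact threshold).**

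(a) *Let $G_1,G_2,\dots$ be connected graphs of minimum degree at least $3$ whose sizes tend to infinity. Let $\mu,\nu$ be arbitrary laws on $(0,\infty)$. If $P_\mu^{G_i}=P_\nu^{G_i}$ for all $i$, then $\nu$ is a rescaling of $\mu$.*

(b) *There is a continuum of laws in $\mathcal P$, no two of them rescalings of each other, that give the same law of results on every graph of maximum degree at most $2$.*

**Theorem 2 (every schedule).** *Let $G$ be connected and $n$-regular, with $3\le n\le N^{1/10}$. For every $\mu\in\mathcal P$, with probability at least $1-1/N$,*
$$W(\hat\mu,\mu)\le \frac{C}{\sqrt{n\log N}}.$$

**Theorem 3 (random schedules).** *Let $3\le n\le\log N$ and $r=\lceil\log\log N/\log(n-1)\rceil$. Let $G$ be $n$-regular, and suppose that for at least half of its vertices the ball of radius $r+3$ is a tree. Then, with probability at least $1-1/N$,*
$$W(\hat\mu,\mu)\le C\,\frac{r\log\log N}{\log N}\quad\text{if }\mu\in\mathcal P,\qquad W(\hat\mu,\mu)\le C_M\,\frac{r}{\log N}\quad\text{if }\mu\in\mathcal P_M.$$

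A uniformly random $n$-regular graph satisfies this hypothesis with probability tending to one, since it has only $(\log N)^{O(1)}$ cycles of length at most $2r+7$ [7].

**Theorem 4 (lower bound).** *There is $M_0=M_0(I)$ such that, for every graph with $N\ge2$ vertices and maximum degree at most $n$, and every estimator $\tilde\mu$,*
$$\sup_{\mu\in\mathcal P_{M_0}}E_\mu W(\tilde\mu,\mu)\ge\frac{c}{\log N+\sqrt{n\log N}}.$$

**Theorem 5 (fast rates).** *Let $G$ be the round-robin schedule with a fixed number $n\ge2$ of rounds. For every $\mu\in\mathcal P$, with probability at least $1-1/N$,*
$$R_\mu(\hat\mu)\le C_n(\log N)^3/N.$$
*If $n\ge3$ and $\nu\in\mathcal P$, then $R_\mu(\nu)=0$ exactly when $\nu$ is a rescaling of $\mu$.*

Up to constants, the bounds on $W$ compare as follows.

| Games per player | Schedule | Risk of $\hat\mu$ | Lower bound |
|---|---|---|---|
| fixed $n\ge3$ | any connected | $(\log N)^{-1/2}$ | $1/\log N$ |
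| fixed $n\ge3$ | random | $(\log\log N)^2/\log N$ | $1/\log N$ |
| $(\log N)^\alpha\le n\le\log N$, fixed $\alpha>0$ | random (bounded density) | $1/\log N$ | $1/\log N$ |
| $\log N\le n\le N^{1/10}$ | any connected | $(n\log N)^{-1/2}$ | $(n\log N)^{-1/2}$ |

Thus, up to a factor $(\log\log N)^2$, three random games per player do as well in the worst case as any schedule with $\log N$ games per player.

### Method

A star with $j$ leaves reveals the $j$-th moment of a player's win rate, and these moments determine $\mu$ up to scale. A graph of degree three has no large stars. However, the operator that carries information along an edge is injective. Linear combinations of paths can therefore imitate the identity, and so merge many vertices into one.

This idea is related to the contractors and connectors of Lovász and Szegedy [8]. To make it quantitative, we show that a tree with $J$ edges generates functions with any $J$ prescribed zeros, at a controlled cost. That step adapts remainder identities and fixed-point ideas from the theory of Nikishin systems [9, 10]. The part of Theorem 2 with $n\gtrsim\log N$ follows the polynomial approximation strategy of [6].

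## 2. Preliminaries

By rescaling, assume $b=1/2$. Then $|x\pm y|\le1$ for $x,y\in I$. Norms and inner products are those of real $L^2(\mu)$. Define
$$Kf(x)=\int\frac{x}{x+y}f(y)\,\mu(dy),\qquad K^*f(y)=\int\frac{x}{x+y}f(x)\,\mu(dx),\qquad g=K1 .$$
The operators $K$ and $K^*$ are adjoint contractions, and $g(x)$ is the win rate at strength $x$. Let $\lambda_\mu$ be the law of $g(X)$ for $X\sim\mu$.

We will use three elementary facts.

* The results on a subgraph $H\subset G$, induced or not, have law $P_\mu^H$. Vertex-disjoint subgraphs give independent results.
* The probability of prescribed results on a tree is computed by applying $K$ or $K^*$ along edges, multiplying at vertices, and integrating at the root.
* **(Legs.)** Suppose $G$ has minimum degree at least $n$. On a shortest path in $G$, choose vertices at mutual distance at least $3$. Each has at least $n-2$ neighbours off the path, and no two share a neighbour. So $G$ contains the path with $n-2$ leaves attached to each chosen vertex.

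Let $\mathcal H$ be the set of analytic functions on $\{\operatorname{Re}z>0\}$ that are bounded by $1$ and real on the real axis. It is closed under products, and contains $Kf$ and $K^*f$ whenever $\|f\|\le1$. By Cauchy's estimate, divided differences satisfy
$$|\varphi[z_0,\dots,z_j]|\le a^{-j}\qquad(\varphi\in\mathcal H,\ z_i\in I).\tag{1}$$

We use **Jackson's theorem** in the following form. A 1-Lipschitz function on $[-1,2]$ that vanishes at $0$ is uniformly within $C/k$ of a polynomial of degree at most $k$. This polynomial is bounded by $C$ on $[-1,2]$, and its coefficients have absolute sum at most $C^k$.

**Lemma 6.** *For arbitrary laws on $(0,\infty)$, $\lambda_\mu=\lambda_\nu$ implies that $\nu$ is a rescaling of $\mu$. For $\mu,\nu\in\mathcal P$, we have $W(\mu,\nu)\le CW_1(\lambda_\mu,\lambda_\nu)$.*

*Proof.* Let $u,\tilde u$ be the quantile functions of the two log-strengths. Put $\Delta=u-\tilde u$ and $\sigma(z)=1/(1+e^{-z})$. The function $\Gamma(s)=\int_0^1\sigma(u_s-u_t)\,dt$ is nondecreasing with law $\lambda_\mu$, so it is a.e. the quantile function of $\lambda_\mu$. Define $\tilde\Gamma$ likewise. Then $W_1(\lambda_\mu,\lambda_\nu)=\int|\Gamma-\tilde\Gamma|$.

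Let $w(s,t)>0$ be the average of $\sigma'$ between $u_s-u_t$ and $\tilde u_s-\tilde u_t$. It is symmetric because $\sigma'$ is even. For bounded nondecreasing $\psi$, symmetrization gives
$$\int(\Gamma-\tilde\Gamma)\,\psi(\Delta)=\frac12\iint w(s,t)(\Delta_s-\Delta_t)\big(\psi(\Delta_s)-\psi(\Delta_t)\big)\,ds\,dt,$$
and the integrand on the right is nonnegative. If $\Gamma=\tilde\Gamma$, the choice $\psi=\arctan$ shows that $\Delta$ is a.e. constant.

For laws on $I$ we have $w\ge c$. Take $\psi=\operatorname{sign}(\cdot-m)$, where $m$ is a median of $\Delta$. For each $s$, the integrand is at least $c|\Delta_s-m|$ on a set of $t$ of measure at least $1/2$. Hence $\int|\Gamma-\tilde\Gamma|\ge\frac c4\int|\Delta-m|\ge \frac c4W(\mu,\nu)$. ∎

**Lemma 7.** *For every law $\mu$ on $(0,\infty)$, the operator $K$ is injective on $L^2(\mu)$. If $\mu\in\mathcal P$ and $\varphi\in\mathcal H$, then*
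$$|\langle\varphi,f\rangle|\le C\|f\|^{3/4}\|Kf\|^{1/4}.\tag{2}$$
*The same bound holds with $K^*$ in place of $K$.*

*Proof.* For real $t\ne0$,
$$\operatorname{Re}\frac1{(x+it)(y-it)}=\frac1{x+y}\Big(\frac{x}{x^2+t^2}+\frac{y}{y^2+t^2}\Big).$$
Integrating against $f(x)f(y)\,\mu(dx)\mu(dy)$ gives
$$\Big|\int\frac{f(x)}{x+it}\,\mu(dx)\Big|^2=2\int\frac{f(x)\,Kf(x)}{x^2+t^2}\,\mu(dx).\tag{3}$$
If $Kf=0$, the Stieltjes transform of the finite signed measure $f\mu$ vanishes at every $it\neq0$. Hence $f=0$.

Now let $\mu\in\mathcal P$, and put $\Phi(t)=\int xf(x)(x^2+t^2)^{-1}\mu(dx)$. By (3), and by a direct estimate,
$$|\Phi(t)|\le\Big(\frac{2\|f\|\|Kf\|}{a^2+t^2}\Big)^{1/2},\qquad|\Phi(t)|\le\frac{\|f\|}{a^2+t^2}.$$
The geometric mean of these bounds is integrable in $t$. Poisson's formula gives $\langle\varphi,f\rangle=\pi^{-1}\int\varphi(it)\Phi(t)\,dt$, and (2) follows. The substitution $x\mapsto1/x$ exchanges $K$ and $K^*$ and preserves $\mathcal H$, which proves the last claim. ∎

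## 3. Proof of Theorem 1

**(a)** By Lemma 6, it suffices to show that the laws of the results determine $\int g^m\,d\mu$ for every $m$. This number is the probability that the centre of a star with $m$ leaves wins all its games. So we are done if the degrees of the $G_i$ are unbounded. Otherwise their diameters tend to infinity.

Let $\mathsf M$ be multiplication by $g$, and put
$$Q_j=\mathrm{Id}-\big(\mathrm{Id}-(K^*K)^2\big)^j .$$
By Lemma 7 and the spectral theorem, the contractions $Q_j$ converge strongly to the identity. Hence, with $m$ factors $\mathsf M$,
$$\langle1,\mathsf MQ_j\mathsf MQ_j\cdots Q_j\mathsf M1\rangle\longrightarrow\int g^m\,d\mu .$$

Expand each $Q_j$ in positive powers of $(K^*K)^2$. The left side becomes a finite linear combination of probabilities, with coefficients that do not depend on $\mu$. Each is the probability of prescribed results on a path with $m$ leaves attached at vertices at mutual distance at least $4$. By (Legs), each such tree is a subgraph of some $G_i$. This proves (a).

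**(b)** Code each result as $\pm1$. The law of the results is determined by the expected products of these variables over sets of edges. If the maximum degree is at most $2$, these expectations factor over paths and cycles. Let $T=K-K^*$, which has kernel $(x-y)/(x+y)$. A consistently oriented path of length $\ell$ contributes $\langle1,T^\ell1\rangle$, and a cycle contributes $\operatorname{tr}T^\ell$.

For $\mu=p\delta_x+(1-p)\delta_y$, the operator $T$ is skew-adjoint on a two-dimensional space, and
$$T^2=-\beta\,\mathrm{Id},\qquad\beta=p(1-p)\Big(\frac{x-y}{x+y}\Big)^2 .$$
Both contributions vanish for odd $\ell$. For even $\ell$ they equal $(-\beta)^{\ell/2}$ and $2(-\beta)^{\ell/2}$. So the law of the results depends only on $\beta$. Fix a small $\beta>0$ and vary $y/x$, adjusting $p$ accordingly. ∎

## 4. Quantitative identifiability

Throughout this section $\mu,\nu\in\mathcal P$.

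Let $\tau$ be a finite rooted tree. A *rooted subtree* is a subtree $S$ containing the root. Let $F_S(x)$ be the probability that every game in $S$ is won by the parent, given that the root has strength $x$. Thus $F_S=1$ if $S$ has no edges. In general $F_S=\prod_iKF_{S_i}$, where the $S_i$ are the subtrees of $S$ at the children of the root. Put
$$\mathcal A(\tau)=\Big\{\sum_Sc_SF_S:\ \sum_S|c_S|\le1\Big\}\subset\mathcal H .$$

Let $\kappa_d$ be the least $L^2(\mu)$ norm of a monic polynomial of degree $d$. Then $1=\kappa_0\ge\kappa_1\ge\cdots$. A minimizer can be chosen with all its zeros in $I$, by moving each zero to the nearest point of $I$.

Write $d(v)$ for the number of strict descendants of $v$, and set
$$\gamma(\tau)=\prod_{v\ne\text{root}}\frac a2\,\kappa_{d(v)}^2 .$$
Passing to a rooted subtree can only increase $\gamma$.

### 4.1 One prescribed zero per edge

**Lemma 8.** *Let $\tau$ have $J$ edges, with $\gamma(\tau)>0$. For every monic polynomial $q$ of degree $J$ with all its zeros in $I$, there is a continuous function $w$ on $I$ such that*
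$$qw\in\mathcal A(\tau),\qquad\min w\ge\gamma(\tau),\qquad\max w\le a^{-J}\min w .$$

*Proof.* We use induction on $J$. For $J=0$ take $w=1$. If the root has several children, split $\tau$ into branches that share only the root. Factor $q$ according to their numbers of edges, and multiply the functions obtained for the branches.

Suppose the root has one child, whose subtree $\tau'$ has $d=J-1$ edges. Put $\omega(y)=y/|q(-y)|$, so that $\omega\ge a$ on $I$.

*Claim.* There is $f=pw'\in\mathcal A(\tau')$, with $p$ monic of degree $d$ and having all its zeros in $I$, and with $w'\ge\gamma(\tau')$, such that
$$\int y^jf(y)\,\omega(y)\,\mu(dy)=0\qquad(0\le j<d).\tag{4}$$

For $d=0$ take $f=1$. Otherwise let $\mathcal Z=\{z\in I^d:z_1\le\dots\le z_d\}$ and $p_z(y)=\prod_i(y-z_i)$. Let $\mathcal W\subset C(I)$ consist of the functions with values in $[\gamma(\tau'),a^{-d}]$ and Lipschitz constant at most $a^{-d-1}$. Both $\mathcal Z$ and $\mathcal W$ are compact and convex.

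The set $\mathcal W_z=\{w'\in\mathcal W:p_zw'\in\mathcal A(\tau')\}$ is convex, and it is nonempty by the induction hypothesis and (1). The map $z\mapsto\mathcal W_z$ has closed graph.

For $w'\in\mathcal W$, let $\zeta(w')\in\mathcal Z$ list the zeros of the monic orthogonal polynomial of degree $d$ for the positive measure $w'\omega\mu$. Since $\kappa_d>0$, the map $\zeta$ is well defined and continuous.

The Kakutani–Fan–Glicksberg theorem says that a correspondence from a nonempty compact convex subset of a Banach space to itself has a fixed point if it has closed graph and nonempty convex values. Apply it to $(z,w')\mapsto\{\zeta(w')\}\times\mathcal W_z$. A fixed point proves the claim.

We now compute $Kf$. Since $q(-y)=(-1)^{d+1}|q(-y)|$,
$$Kf(x)=\int f\,d\mu+(-1)^d\int\frac{q(-y)}{x+y}f(y)\omega(y)\,\mu(dy).$$
As a polynomial in $y$, the quotient $(q(-y)-q(x))/(x+y)$ has degree $d$, and its leading coefficient does not depend on $x$. So (4) gives, for some constant $k_0$,
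$$Kf(x)=k_0+(-1)^dq(x)\int\frac{f(y)\omega(y)}{x+y}\,\mu(dy).$$
The quotient $(p(y)-p(-x))/(x+y)$ has degree less than $d$ in $y$. Using (4) again,
$$\frac{Kf(x)-k_0}{2}=q(x)w(x),\qquad w(x)=\frac1{2|p(-x)|}\int\frac{p(y)^2w'(y)\omega(y)}{x+y}\,\mu(dy).$$

Evaluating at a zero of $q$ shows that $|k_0|\le1$, so $qw\in\mathcal A(\tau)$. The formula for $w$ gives $w\ge\frac a2\kappa_d^2\gamma(\tau')=\gamma(\tau)$. Finally, $x$ enters this formula through $d+1=J$ factors, each with values in $[a,1]$. This gives the bound on $\max w/\min w$. ∎

### 4.2 Approximating analytic functions

Put $\rho=(b-a)/(b+a)<1$. Let $A\ge1$ be a constant, fixed in the next proof. Call $\eta\in(0,1)$ *admissible for $J$* if
$$\text{(i)}\quad\eta\ge\rho^J\qquad\text{or}\qquad\text{(ii)}\quad\eta^2\ge A^{J+1}\kappa_{J+1}.$$
The second alternative handles laws that are nearly supported on $J+1$ points.

**Lemma 9.** *Let $\tau$ have $J$ edges, with $\gamma(\tau)>0$, and let $\eta$ be admissible for $J$. Put $\Lambda=C^{J+1}\gamma(\tau)^{-1}\eta^{-2}\ge1$, with $C$ large enough. For every $\varphi\in\mathcal H$ there is $f\in\Lambda\mathcal A(\tau)$ with $\|\varphi-Kf\|\le C\eta^{1/4}$.*

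*Proof.* Let $\|h\|\le1$ and $F=K^*h\in\mathcal H$. We first show that
$$\|F\|\ge\eta\quad\Longrightarrow\quad\max_{f\in\mathcal A(\tau)}\langle F,f\rangle\ge1/\Lambda .\tag{5}$$

In case (i), put $\tilde F=F$. If $F$ has $m$ zeros $z_i$ in $I$, counted with multiplicity, the Schwarz lemma gives
$$|F(x)|\le\prod_i\frac{|x-z_i|}{x+z_i}\le\rho^m\qquad(x\in I).$$
Hence $m\le J$.

In case (ii), take a minimizer for $\kappa_{J+1}$ with zeros in $I$. Let $\tilde F$ be the polynomial of degree at most $J$ that interpolates $F$ at those zeros. By (1),
$$\|F-\tilde F\|\le a^{-J-1}\kappa_{J+1}\le(aA)^{-J-1}\eta^2 .$$

In both cases, if $aA\ge2$, then $\|\tilde F\|\ge\eta/2$ and $\tilde F$ has at most $J$ zeros in $I$. Let $p$ be the monic polynomial with these zeros. Then $\tilde F/p$ has constant sign on $I$, and it is a divided difference of $\tilde F$. By (1), together with Newton's form of $\tilde F$ in case (ii), we have $|\tilde F|\le C_1^{J+1}|p|$ on $I$. Here $C_1\ge1$ does not depend on $A$.

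Apply Lemma 8 to a rooted subtree with $\deg p$ edges. We get $f=\pm pw\in\mathcal A(\tau)$ with $\tilde Ff\ge0$. Since $|p|\le1$ on $I$,
$$\langle F,f\rangle\ge(\min w)\Big(C_1^{-J-1}\|\tilde F\|^2-a^{-J}\|F-\tilde F\|\Big).$$
With $A=8C_1/a^2$, this is at least $\gamma(\tau)C_1^{-J-1}\eta^2/8$, which proves (5).

By convex duality, the distance from $\varphi$ to the compact convex set $\Lambda K\mathcal A(\tau)$ equals
$$\sup_{\|h\|\le1}\Big(\langle h,\varphi\rangle-\Lambda\max_{f\in\mathcal A(\tau)}\langle K^*h,f\rangle\Big).$$
If $\|K^*h\|\ge\eta$, the bracket is at most $0$ by (5). Otherwise it is at most $\langle h,\varphi\rangle\le C\eta^{1/4}$, by Lemma 7. ∎

### 4.3 Comparing two laws

Let $\tau^+$ be $\tau$ with a new root joined to the old root. Define two *test trees*.

* $H_1(\tau)$ consists of two copies of $\tau^+$ with their roots identified.
* $H_2(\tau)$ consists of two copies of $\tau^+$, with one extra leaf attached to each root, and with the roots joined by a path of length four.

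Put $\delta(\tau)=\max_{i=1,2}\mathrm{TV}\big(P_\mu^{H_i(\tau)},P_\nu^{H_i(\tau)}\big)$. Passing to a rooted subtree can only decrease $\delta$. The quantities $\kappa_d$ and $\gamma$ always refer to $\mu$.

**Lemma 10.** *In the setting of Lemma 9, suppose that $\delta(\tau)\le c^{J+1}\gamma(\tau)^2\eta^5$, with $c$ small enough. Then, for every $m\ge1$, the $m$-th moments of $\lambda_\mu$ and $\lambda_\nu$ differ by at most $Cm\,\eta^{1/32}$.*

*Proof.* Put $\varepsilon=\eta^{1/4}$. The hypothesis gives $\Lambda^2\delta(\tau)\le\varepsilon^2$. Since $g^j\in\mathcal H$, Lemma 9 provides $u_j\in\Lambda\mathcal A(\tau^+)$ with $\|u_j-g^j\|\le C\varepsilon$. We take $u_0=1$. The residuals $e_j=gu_j-u_{j+1}$ satisfy $\|e_j\|\le C\varepsilon$.

Use a tilde for objects computed under $\nu$, keeping the same coefficients $c_S$. Thus $\tilde e_j=\tilde g\tilde u_j-\tilde u_{j+1}$.

Both $\int u_j\,d\mu$ and $\|u_j\|^2$ are linear combinations of probabilities of events on $H_1(\tau)$. Likewise, $\|K^*Ke_j\|^2=\langle e_j,(K^*K)^2e_j\rangle$ is a linear combination of probabilities of events on $H_2(\tau)$. In each case the coefficients have absolute sum at most $4\Lambda^2$. So each of these quantities changes by at most $4\varepsilon^2$ when $\mu$ is replaced by $\nu$.

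Consequently, in $L^2(\nu)$,
$$\|\tilde e_j\|\le C,\qquad\|\tilde K\tilde e_j\|^2\le\|\tilde e_j\|\,\|\tilde K^*\tilde K\tilde e_j\|\le C\varepsilon .$$
Lemma 7, applied to $\nu$, gives $|\int\tilde g^{\,i}\tilde e_j\,d\nu|\le C\varepsilon^{1/8}$ for all $i,j\ge0$. Integrating the identity
$$\tilde g^{\,m}-\tilde u_m=\sum_{j<m}\tilde g^{\,m-1-j}\tilde e_j$$
shows that $\int\tilde g^{\,m}d\nu$ is within $Cm\varepsilon^{1/8}$ of $\int\tilde u_m\,d\nu$. The latter is within $C\varepsilon$ of $\int g^m\,d\mu$. ∎

We can now prove the main stability estimate. Let $V(\tau)$ be the number of vertices that have a child. Let $D(\tau)=\sum_{v\ne\text{root}}(d(v)+1)$, which equals the sum of the depths of all vertices.

**Proposition 11.** *Let $\tau$ have $Z\ge2$ edges. For sufficiently large constants, each of the following conditions implies $W(\mu,\nu)\le C/Z$:*

(a) $\delta(\tau)\le\exp(-CZV(\tau))$;

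(b) $\delta(\tau)\le\exp(-C_MD(\tau))$ *and* $\mu\in\mathcal P_M$;

(c) $\delta(\tau)\le\exp(-CD(\tau)\log Z)$.

*Proof.* Note that $D(\tau)\ge Z$. Suppose first that Lemma 10 applies to some rooted subtree with $\eta=\rho^Z$. Jackson's theorem then gives
$$W_1(\lambda_\mu,\lambda_\nu)\le C/k+C^k\rho^{Z/32}\qquad(k\ge1).$$
Taking $k=\lceil cZ\rceil$ with $c$ small, and using Lemma 6, gives the conclusion.

**(a)** Put $\theta=\rho^2/A$, and let $J\le Z$ be the largest index with $\kappa_J\ge\theta^Z$. Then $\eta=\rho^Z$ is admissible for $J$: by (i) if $J=Z$, and by (ii) otherwise. Take a rooted subtree $\tau'$ with $J$ edges. Since $\kappa_0=1$, we have $\gamma(\tau')\ge(a/2)^Z\theta^{2ZV(\tau)}$. So Lemma 10 applies.

**(b)** For $z\in I$ we have $\int\log|x-z|\,\mu(dx)\ge-2M$. Jensen's inequality gives $\kappa_d\ge e^{-2Md}$, and hence $\gamma(\tau)\ge e^{-C_MD(\tau)}$. So Lemma 10 applies to $\tau$ with $\eta=\rho^Z$.

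**(c)** Put $t=Z^{-\beta}$, where the large constant $\beta$ is chosen below. The constant in (c) is chosen after $\beta$. If $\kappa_d\ge t^d$ for all $d\le Z$, then $\gamma(\tau)\ge(a/2)^Zt^{2D(\tau)}$, and Lemma 10 again applies with $\eta=\rho^Z$.

Otherwise let $s\in[1,Z]$ be the first index with $\kappa_s<t^s$. Apply Lemma 10 to a rooted subtree with $s-1$ edges, with $\eta=(At)^{s/2}$. This $\eta$ is admissible by (ii), and the same lower bound on $\gamma$ holds. The first $2s$ moments of $\lambda_\mu$ and $\lambda_\nu$ therefore differ by at most $\xi=(Ct^{1/64})^s$.

Let $z_1,\dots,z_s\in I$ be the zeros of a minimizer for $\kappa_s$, and put $Q(v)=\prod_i(v-g(z_i))$. Since $|g'|\le1/a$ on $I$,
$$\int Q^2d\lambda_\mu\le(t/a)^{2s},\qquad\int Q^2d\lambda_\nu\le(t/a)^{2s}+4^s\xi .$$
Choose $\beta$ so large that $At<1$, and that $\xi$ and both integrals are at most $Z^{-6s}$, for all $Z\ge2$.

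We finish by interpolation, in the spirit of Wu and Yang [11]. Let $\phi$ be 1-Lipschitz on $\mathbb R$ with $|\phi|\le1$. Let $\phi_Z$ be its convolution with the centred Gaussian of standard deviation $1/Z$. Then $|\phi-\phi_Z|\le1/Z$ on $\mathbb R$, and $|\phi_Z|\le2$ on the strip $|\operatorname{Im}z|\le1/Z$. So the divided differences of $\phi_Z$ of order $j$ at real nodes are at most $2Z^j$.

The Newton interpolant $P$ of $\phi_Z$ at the zeros of $Q$ has degree less than $s$, and its coefficients have absolute sum at most $2(2Z)^s\le2Z^{2s}$. Moreover $|\phi_Z-P|\le2Z^s|Q|$. Hence
$$\Big|\int\phi\,d(\lambda_\mu-\lambda_\nu)\Big|\le\frac2Z+2Z^{2s}Z^{-6s}+4Z^sZ^{-3s}\le\frac CZ .$$
Lemma 6 completes the proof. ∎

## 5. The maximum likelihood estimator

For a graph $H$, define the Hellinger distance by
$$\mathsf h_H(\mu,\nu)^2=\sum_y\Big(\sqrt{P^H_\mu(y)}-\sqrt{P^H_\nu(y)}\Big)^2.$$
The total variation distance is at most $\mathsf h_H$. The next result needs no mixing assumption. It uses covering by moments, as is standard for independent mixtures [12].

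**Proposition 12.** *Let $G$ have maximum degree at most $n$, and let $\mu\in\mathcal P$. With probability at least $1-1/N$, simultaneously for all $m\ge1$ and all graphs $H$ with $m$ vertex-disjoint copies in $G$,*
$$\mathsf h_H(\mu,\hat\mu)^2\le C(n+\log N)^2/m .$$

*Proof.* Fix the results and all strengths but one, say $x$. The part of the conditional likelihood that involves $x$ is a product $\varphi$ of at most $n$ factors $x/(x+y)$ or $y/(x+y)$. We have $\varphi\in\mathcal H$ and $\varphi\ge a^n$ on $I$. Expanding at $x=1/2$ gives $\varphi(x)=\sum_j\alpha_j(1-2x)^j$ with $|\alpha_j|\le1$.

Put $\varepsilon=a^n/N$, and choose $\ell\le C(n+\log N)$ with $\sum_{j>\ell}(1-2a)^j\le\varepsilon/2$. Partition $\mathcal P$ into cells on which each of the first $\ell$ moments of $1-2x$ varies by at most $\varepsilon/(2\ell)$. At most $\exp(C(n+\log N)^2)$ cells are needed.

If $\nu,\nu'$ lie in one cell, then $\int\varphi\,d\nu\le(1+1/N)\int\varphi\,d\nu'$ for every such $\varphi$. Changing the law of one player at a time gives $P^G_\nu\le eP^G_{\nu'}$ pointwise.

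Call $\nu$ *bad* if some $H$ with $m$ disjoint copies has $m\,\mathsf h_H(\mu,\nu)^2>s$. Discarding data increases the Hellinger affinity, and disjoint copies are independent. So a bad $\nu$ satisfies
$$\sum_y\sqrt{P^G_\mu(y)P^G_\nu(y)}\le\big(1-\mathsf h_H^2/2\big)^m\le e^{-s/2}.$$

Choose a bad representative in each cell that contains one. If $\hat\mu$ is bad, its representative $\nu'$ satisfies $eP^G_{\nu'}\ge P^G_{\hat\mu}\ge P^G_\mu$ at the observed data. For fixed $\nu'$ this has probability at most $e^{(1-s)/2}$, by Markov's inequality for the square root of the likelihood ratio. A union bound with $s=C(n+\log N)^2$ finishes the proof. ∎

In the proofs below we may assume that $N$ is large, since the losses are bounded. Write $L=\log N$. We work on the event of Proposition 12. For $n\le N^{1/10}$ it gives
$$\mathsf h_H(\mu,\hat\mu)\le N^{-1/8}\quad\text{for every $H$ with at least $\sqrt N$ disjoint copies in $G$.}\tag{6}$$

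### Proof of Theorem 2

Let $m=\lfloor c_0\sqrt{L/n}\rfloor$, where $c_0\le1$ is a small constant.

**Case $m\ge1$.** Let $\tau$ be the path $v_0,\dots,v_{3m}$, rooted at $v_0$, with $n-2$ leaves attached to each of $v_3,v_6,\dots,v_{3m}$. Then
$$Z=m(n+1)\ge\tfrac{c_0}2\sqrt{nL},\qquad ZV(\tau)=m(n+1)(3m+1)\le6c_0^2L .$$
Each test tree is a path of length at most $6m+6$, with at most $n-2$ leaves attached at each of some vertices at mutual distance at least $3$.

A ball of radius $12m+14$ in $G$ has at most $n^{27m}\le e^{27\sqrt L}\le\sqrt N$ vertices. Since $G$ is connected, every vertex starts a shortest path of length $6m+6$. By (Legs), every ball of radius $6m+7$ contains a copy of each test tree. A greedy choice gives at least $\sqrt N$ disjoint balls of that radius.

By (6), $\delta(\tau)\le N^{-1/8}$ for $\nu=\hat\mu$. For small $c_0$, Proposition 11(a) applies and gives $W(\hat\mu,\mu)\le C/\sqrt{nL}$.

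**Case $m=0$.** Now $n>c_0^2L$. Let $H$ be the star with $n$ leaves. It has at least $N/(n^2+1)\ge\sqrt N$ disjoint copies. Put $k=\lfloor c_1\sqrt{nL}\rfloor$ with $c_1\le c_0/2$, so that $k\le n/2$.

Let $P$ be the Jackson polynomial of degree at most $k$ for a 1-Lipschitz test function. The Bernstein–Walsh inequality on $[-1,2]$ gives $|P(z)|\le Ce^{Ck|z-p|}$ for $p\in[0,1]$ and $z\in\mathbb C$. Cauchy's estimate on the circle of radius $j/k$ then gives $|P^{(j)}(p)|\le C(Ck)^j$.

Let $U$ be the symmetric multilinear polynomial in $n$ variables with $U(p,\dots,p)=P(p)$. Writing $(n)_j=n(n-1)\cdots(n-j+1)$, we have, for any $p$,
$$U(\xi)=\sum_{S\subset\{1,\dots,n\}}\frac{P^{(|S|)}(p)}{(n)_{|S|}}\prod_{i\in S}(\xi_i-p).$$
Given the strength $x$ of the centre, its win indicators $\xi_i$ are i.i.d. Bernoulli with $p=g(x)$. So, under any $\nu\in\mathcal P$, we have $E_\nu U=\int P\,d\lambda_\nu$ and
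$$E_\nu U^2\le\sup_{p\in[0,1]}\sum_{j\le k}\frac{P^{(j)}(p)^2}{j!\,(n)_j}\le Ce^{Ck^2/n}.$$

By Cauchy–Schwarz, $|E_\mu U-E_\nu U|\le\mathsf h_H(\mu,\nu)(2E_\mu U^2+2E_\nu U^2)^{1/2}$. For small $c_1$, (6) therefore gives
$$W_1(\lambda_\mu,\lambda_{\hat\mu})\le C/k+CN^{1/20-1/8}\le C/k,$$
where the last step uses $k\le N^{1/20}\sqrt L$. Lemma 6 concludes. ∎

### Proof of Theorem 3

We have $L\le(n-1)^r\le L^2$. So for every integer $Z\le L$ there is a rooted tree $\tau$ with $Z$ edges, depth at most $r$, and at most $n-1$ children per vertex. It has $D(\tau)\le rZ$.

Its test trees have maximum degree at most $n$ and radius at most $r+3$. They therefore embed in every ball of radius $r+3$ that is a tree. A ball of radius $2r+6$ has at most $3(n-1)^{2r+6}\le3L^{10}$ vertices. A greedy choice gives at least $N/(6L^{10})\ge\sqrt N$ disjoint copies of each test tree.

By (6), $\delta(\tau)\le N^{-1/8}$. Apply Proposition 11(c) with $Z=\lfloor cL/(r\log L)\rfloor$ for the first bound. Apply Proposition 11(b) with $Z=\lfloor c_ML/r\rfloor$ for the second. ∎

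### Proof of Theorem 5

We use the following facts from [1, Lemma 1 and Theorem 2]. Apart from $O(n^2)$ games at the ends, the round-robin results form a stationary sequence of blocks $Y_i$, with $n(n-1)$ games each. There are $q\sim N/(2n-2)$ blocks, and they repeat the same pattern of games. Block $Y_i$ involves only players at distance $i$ or $i+1$ from player $1$. The excess risk is
$$R_\mu(\nu)=\lim_{N\to\infty}q^{-1}\mathrm{KL}(P^G_\mu\,\|\,P^G_\nu).$$
Moreover, the conditional divergences
$$R_j=E_\mu\log\frac{P_\mu(Y_0\mid Y_1,\dots,Y_j)}{P_\nu(Y_0\mid Y_1,\dots,Y_j)}\ge0$$
satisfy $|R_j-R_\mu(\nu)|\le C_ne^{-c_nj}$, uniformly in $\mu,\nu\in\mathcal P$.

Take $m=\lceil C_nL\rceil$, so that this error is at most $1/N$ for $j\ge m$. Let $H$ be the graph formed by $2m$ consecutive blocks. The chain rule gives
$$\mathrm{KL}(P^H_\mu\|P^H_\nu)=\sum_{j<2m}R_j\ge m\big(R_\mu(\nu)-1/N\big).$$
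Every outcome on $H$ has probability at least $e^{-C_nm}$. The standard inequality
$$\mathrm{KL}(P\|Q)\le\big(2+\log\max(P/Q)\big)\sum\big(\sqrt P-\sqrt Q\big)^2$$
(see [13]) therefore gives $R_\mu(\nu)\le1/N+C_n\mathsf h_H(\mu,\nu)^2$. The graph $H$ has at least $c_nN/m$ disjoint copies in $G$. Proposition 12 now yields $R_\mu(\hat\mu)\le C_nL^3/N$.

Finally, let $n\ge3$, and suppose $\nu$ is not a rescaling of $\mu$. Then $P_\mu^H\ne P_\nu^H$ for one of the paths with leaves used in Section 3. By (Legs), $G$ contains at least $c_{n,H}N$ disjoint copies of this $H$ for large $N$. Data processing and independence give $R_\mu(\nu)>0$. The converse is immediate. ∎

## 6. Proof of Theorem 4

Write $\log I=[\theta_0-B,\theta_0+B]$. For an integer $k\ge4$, let $\mu_\pm$ be the law of $\exp(\theta_0+B\cos\psi)$, where $\psi$ has density
$$\pi^{-1}(1\pm\cos k\psi)\sin^2\psi\qquad\text{on }[0,2\pi].$$
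Both laws have densities bounded by $M_0=4/(\pi aB)$.

**The laws are separated.** Let $T_k$ be the Chebyshev polynomial. The function $\theta_0+Bt\mapsto(1-t^2)T_k(t)$ has Lipschitz constant at most $(k+2)/B$ on $\log I$. Its expectations under the two laws of the log-strength differ by
$$\frac2\pi\int_0^{2\pi}\sin^4\psi\,\cos^2k\psi\,d\psi=\frac34 .$$
So these two laws are at $W_1$ distance $d\ge c/k$. They have the same mean. After a shift by $s$, their distance is thus at least $\max(|s|,d-|s|)\ge d/2$. Hence $W(\mu_+,\mu_-)\ge c/k$.

**The data are close.** Change the law of one player at a time from $\mu_+$ to $\mu_-$, and condition on all other strengths. Only that player's games are affected. Let $\varphi_y(\theta)$ be the probability that they have outcome $y$ when the player's log-strength is $\theta$.

For real $u$ and $|v|\le1$, we have $|1+e^{u+iv}|\ge(1+e^u)\cos(v/2)$. It follows that
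$$\sum_y|\varphi_y(\theta+iv)|\le\cos(v/2)^{-n}\le e^{nv^2}.$$
The $\ell^1$ distance between the two conditional laws of the results is
$$\frac2\pi\sum_y\Big|\int_0^{2\pi}\varphi_y(\theta_0+B\cos\psi)\,\sin^2\psi\;e^{ik\psi}\,d\psi\Big| ,$$
because the rest of the integrand is even in $\psi$.

Fix $s_0\in(0,1]$ with $B\sinh s_0\le1$. By periodicity, we may move the contour to $\operatorname{Im}\psi=s$ for any $0<s\le s_0$. This bounds the distance by $C\exp(-ks+Cns^2)$. Choose
$$s=\min\{s_0,\sqrt{(\log N)/n}\},\qquad k=\lceil C_1(\log N)/s\rceil,$$
with $C_1$ large. Then each change contributes at most $1/N$ to the $\ell^1$ distance, so $\mathrm{TV}(P^G_{\mu_+},P^G_{\mu_-})\le1/2$.

Le Cam's two-point bound gives a risk of at least $c/k$ under one of the two laws. Since $k\le C(\log N+\sqrt{n\log N})$, the theorem follows. ∎

## 7. What remains open

For fixed $n\ge3$, the minimax rate on random schedules is determined up to a factor $(\log\log N)^2$, or $\log\log N$ for bounded densities. On the round-robin schedule with fixed $n\ge3$, we have shown only that it lies between $(\log N)^{-1}$ and $(\log N)^{-1/2}$. All the rates assume compact support, although Theorem 1 does not. We do not address the computation of $\hat\mu$.

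## References

1. R. Diel, S. Le Corff, M. Lerasle. Learning the distribution of latent variables in paired comparison models with round-robin scheduling. *Bernoulli* 26(4), 2020. arXiv:1707.01365.
2. S. Le Corff, M. Lerasle, E. Vernet. A Bayesian nonparametric approach for generalized Bradley–Terry models in random environment. arXiv:1808.08104.
3. A. Jadbabaie, A. Makur, D. Shah. Estimation of skill distributions. arXiv:2006.08189.
4. S. Fang, R. Han, Y. Luo, Y. Xu. Recent advances in the Bradley–Terry model: theory, algorithms, and applications. arXiv:2601.14727.
5. K. Tian, W. Kong, G. Valiant. Learning populations of parameters. *NeurIPS*, 2017.
6. R. K. Vinayak, W. Kong, G. Valiant, S. M. Kakade. Maximum likelihood estimation for learning populations of parameters. *ICML*, 2019. arXiv:1902.04553.
7. B. D. McKay, N. C. Wormald, B. Wysocka. Short cycles in random regular graphs. *Electron. J. Combin.* 11, R66, 2004.
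8. L. Lovász, B. Szegedy. Contractors and connectors of graph algebras. *J. Graph Theory* 60, 2009.
9. G. López Lagomasino. An introduction to multiple orthogonal polynomials and Hermite–Padé approximation. arXiv:1910.08548.
10. A. López-García, G. López Lagomasino. Relative asymptotics of multiple orthogonal polynomials for Nikishin systems of two measures. arXiv:2407.16738.
11. Y. Wu, P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.
12. S. Ghosal, A. W. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29, 2001.
13. L. Birgé, P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli* 4, 1998.
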